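\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Uniqueness from one spectrum for discrete Schr\"odinger operators
with generic limit-periodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\no We show that a generic limit-periodic Schr\"odinger operator on $\Z$ is
determined by its spectrum, regarded as a set. Every bounded potential whose
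spectrum lies in this set belongs to the hull of the given potential or to the
reflected hull. This holds for the uniform norm, where the generic spectrum is
singular continuous, and also in the Pastur--Tkachenko class, where it is
absolutely continuous. We also show that a quasi-periodic potential with generic
frequency and generic continuous sampling function is determined, up to
translation and reflection, by its density of states.
\end{abstract}

\section{Introduction and main results}

Let $\ell^\infty$ be the space of bounded real sequences $q=\{q_n\}_{n\in\Z}$ with
the norm $\|q\|=\sup|q_n|$. Each $q\in\ell^\infty$ defines a Schr\"odinger operator
\begin{equation}
 H(q)=S+S^{-1}+q,\qquad (Sy)_n=y_{n+1},\quad (qy)_n=q_ny_n,
\end{equation}
on $\ell^2(\Z)$, with spectrum $\sigma(q)$. On bounded subsets of $\ell^\infty$
pointwise convergence is given by the metric $\rho(u,v)=\sum 2^{-|n|}|u_n-v_n|$.
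Let $\Omega(q)$ be the $\rho$-closure of the set of sequences
$\{q_{m\pm n}\}_{n\in\Z}$, $m\in\Z$. If $q$ is almost periodic, then $\Omega(q)$
is the union of the hull of $q$ and the reflected hull, and all its elements have
the same spectrum. We put
\begin{equation}
 \Iso(q)=\{u\in\ell^\infty:\ \sigma(u)\subset\sigma(q)\}.
\end{equation}
This set always contains $\Omega(q)$. We call $q$ {\it rigid} if
$\Iso(q)=\Omega(q)$. Note that $u$ is not assumed to be almost periodic or
recurrent, and that nothing is assumed about its spectral type.

The uniqueness problem asks which potentials are determined by their spectrum. In
dimension one a single spectrum is usually far from enough. For the continuous
Schr\"odinger operator, rapidly approximated limit-periodic potentials [PT] and
small analytic quasi-periodic potentials with Diophantine frequency [DGL] lie on
isospectral tori, with one circle for each open gap. The same is true for
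reflectionless Jacobi matrices with homogeneous spectrum [SY]. For the discrete
Schr\"odinger operator one has to find the points of such a torus at which all
off-diagonal entries equal 1. VandenBoom [V] asked when such points exist, and
proved that a generic finite-gap torus has none. When the spectrum has zero
measure, this theory does not apply at all.

The uniqueness results that we know from the literature concern the spectra of
periodic potentials. Killip and Simon [KS] proved that $q=0$ is rigid, and a
variational proof was given in [DHKS]. There are at most $p!$ potentials of period
$p$ with a given spectrum [F]. This number is attained for large potentials with
distinct values [Ka1], [KKu1], see also [S], whereas $\Omega(q)$ has at most $2p$
points. Korotyaev and Kutsenko [KKu2] showed that a small odd potential of period
$2k$, in a generic direction, has $2^k$ odd isospectral potentials. Thus, for a
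fixed period $p\ge4$, uniqueness fails on an open set. Generic uniqueness is known
for periodic potentials on $\Z^d$, $d\ge2$, but there the data are the spectra of
all Floquet operators [Ka2].

We prove that uniqueness becomes generic when the period is allowed to grow. Let
$\cP_p\subset\ell^\infty$ be the space of $p$-periodic sequences. For $p\ge4$ we
say that $q\in\cP_p$ is {\it in general position} if
\begin{equation}\label{gp}
 \sum_{n=1}^p q_{\pi(n)}q_{\pi(n+1)}\ne\sum_{n=1}^p q_nq_{n+1}
\end{equation}
for every permutation $\pi$ of $\Z/p\Z$ which is not of the form $n\mapsto m\pm n$.
For each such $\pi$ the two sides of \eqref{gp} are different quadratic forms, so
these potentials are dense in $\cP_p$. Our first theorem says that an arbitrarily
small perturbation of longer period removes all nontrivial isospectral partners
of $q$.

\begin{theorem}\label{T1}
Let $q\in\cP_p$ be in general position and let $M>2\,p!$ be an integer. Then there
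is $w\in\cP_{Mp}$ such that
\begin{equation}\label{t1}
 \sup\{\rho(v,\Omega(q)):\ v\in\Iso(q+sw)\}\to0\qquad\text{as}\quad s\downarrow0.
\end{equation}
\end{theorem}

Fix positive integers $p_1<p_2<\dots$, each dividing the next. A real Fr\'echet
space $X$, continuously embedded in $\ell^\infty$, is called {\it admissible} if
it contains all $\cP_{p_j}$ and their union is dense in $X$. The following is our
main result.

\begin{theorem}\label{T2}
Let $X$ be an admissible space. Then\\
i) The rigid potentials form a dense $G_\delta$ subset of $X$.\\
ii) The potentials which are not rigid are also dense in $X$.
\end{theorem}

We give two examples. The first is the closure of $\bigcup\cP_{p_j}$ in
$\ell^\infty$. Every limit-periodic potential lies in a space of this kind. Here
the generic spectrum has zero measure and is singular continuous [A], [DG]. The
second is the Pastur--Tkachenko class, defined by the finiteness of the norms
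$$
 \|q\|+\sup_j e^{bp_{j+1}}\inf_{u\in\cP_{p_j}}\|q-u\|,\qquad b=1,2,\dots
$$
Here the spectrum is purely absolutely continuous [E] and homogeneous [FL], so
$H(q)$ lies on a torus of isospectral Jacobi matrices. For generic $q$,
Theorem~\ref{T2} finds all Schr\"odinger operators on this torus.

Rigidity also gives a statement about the essential spectrum. Any pointwise limit
point of $S^mu$, $|m|\to\infty$, has its spectrum in $\sigma_{ess}(u)$, see [LS].
Hence, if $q$ is rigid, $u\in\ell^\infty$ and $\sigma_{ess}(u)\subset\sigma(q)$,
then $\rho(S^mu,\Omega(q))\to0$ as $|m|\to\infty$. For $q=0$ this is Theorem~1 of
[DHKS].

We turn to quasi-periodic potentials. Let $\cM$ be the set of $S$-invariant Borel
probability measures on $\R^\Z$ which are carried by some cube $[-R,R]^\Z$. For
$\mu\in\cM$ let $\mu^*$ be its image under the reflection $n\mapsto-n$, and define
the density of states $k_\mu$ by
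\begin{equation}
 \int g\,dk_\mu=\int\big(g(H(u))\delta_0,\delta_0\big)\,d\mu(u).
\end{equation}
Let $\T=\R/\Z$. For $\alpha\in\T^d$ and $f\in C(\T^d,\R)$ let
$\mu_{\alpha,f}\in\cM$ be the distribution of the sequence
$\{f(x+n\alpha)\}_{n\in\Z}$, where $x$ is uniformly distributed in $\T^d$.

\begin{theorem}\label{T3}
Let $d\ge1$. For all $(\alpha,f)$ in a dense $G_\delta$ subset of
$\T^d\times C(\T^d,\R)$ the following statements hold.\\
i) If $\mu\in\cM$ has the same density of states as $\mu_{\alpha,f}$, then $\mu$
is a convex combination of $\mu_{\alpha,f}$ and $\mu^*_{\alpha,f}$.\\
ii) If an almost periodic potential $u$ has this density of states, then
$u_n\equiv f(x+n\alpha)$ or $u_n\equiv f(x-n\alpha)$ for some $x\in\T^d$.
\end{theorem}

The proof of Theorem~\ref{T3} uses frequencies very close to rational ones. It
says nothing about a fixed Diophantine frequency or about analytic $f$.

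Here is the reason for Theorem~\ref{T1}. At $q=0$ the gaps opened by a small
perturbation are, to first order, proportional to the moduli of its Fourier
coefficients [vM], [KKu2]. At a $p$-periodic $q$, one Floquet component of the
perturbation has $p$ complex parameters and is responsible for $2p$ gaps. Their
lengths are the moduli of $2p$ linear forms, so they range over a cone in
$\R^{2p}$. A partner $u$ of $q$ can follow every perturbation of $q$ only if its
cones contain those of $q$. We compute a determinant which shows that in this case
$u_1,\dots,u_p$ is a permutation of $q_1,\dots,q_p$. Then \eqref{gp} forces
$u\in\Omega(q)$.

\section{Analysis for small perturbations}

This section contains the proof of Theorem~\ref{T1}. For $|\tau|=1$ we use the
$p$-dimensional space
$$
 \cF_\tau=\{y\in\C^\Z:\ y_{n+p}=\tau y_n,\ n\in\Z\},\qquad
 (y,y')=\sum_{n=1}^py_n\overline{y'_n},
$$
with coordinates $y_1,\dots,y_p$. Let $\Delta(\lambda)=\Delta_p(\lambda,q)$ be the
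Lyapunov function of $q\in\cP_p$, that is, the trace of the transfer matrix over
$p$ sites. We need three standard facts [Te]. The characteristic polynomial of
$H(q)$ on $\cF_\tau$ is $\Delta-\tau-\bar\tau$. Its zeros are simple if
$\tau\ne\pm1$. The spectrum is $\sigma(q)=\Delta^{-1}([-2,2])$. The next lemma is
proved in Sect.~4.

\begin{lemma}\label{L1}
If $p\ge1$ and $q\in\cP_p$, then
$$
 \Iso(q)=\{u\in\cP_p:\ \Delta_p(\cdot,u)=\Delta_p(\cdot,q)\}.
$$
\end{lemma}

For a fixed $p\times p$ matrix $A$ there are at most $p!$ diagonal matrices $D$
such that $A+D$ has a given characteristic polynomial [F]. Hence
\begin{equation}\label{fin}
 \#\Iso(q)\le p!,\qquad q\in\cP_p .
\end{equation}

In the rest of this section $p\ge4$. Let $q\in\cP_p$, $\theta\in(0,\pi/2]$ and
$\tau=e^{i\theta}$. Let $\lambda_1<\dots<\lambda_p$ be the eigenvalues of $H(q)$
on $\cF_\tau$, and let $\lambda_{p+1}<\dots<\lambda_{2p}$ be its eigenvalues on
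$\cF_{-\tau}$. Let $\psi^1,\dots,\psi^{2p}$ be corresponding normalized
eigenvectors. Define a linear map $L=L(q,\theta):\cF_{\tau^2}\to\C^{2p}$ and a
cone $\Gamma(q,\theta)\subset\R^{2p}$ by
\begin{equation}\label{L}
 (Lw)_j=\sum_{n=1}^pw_n\big(\overline{\psi^j_n}\big)^2,\qquad
 \Gamma(q,\theta)=\{|Lw|:\ w\in\cF_{\tau^2}\}.
\end{equation}
Here and below $|\xi|=(|\xi_1|,\dots,|\xi_{2p}|)$ for $\xi\in\C^{2p}$. The vector
$|Lw|$ does not depend on the phases of the $\psi^j$, and it is continuous in
$(q,w)$. We also define operators $K_1,K_2$ on $\cF_{\tau^2}$ by
\begin{equation}\label{K}
 K_m=L^*\diag(\kappa_j\lambda_j^m)\,L,\qquad
 \kappa_j=\begin{cases}\Delta'(\lambda_j),& j\le p,\\
 -\Delta'(\lambda_j),& j>p.\end{cases}
\end{equation}
The numbers $\lambda_j$ and $\kappa_j$ depend only on $\Delta$ and $\theta$. The
following identities are proved in Sect.~4.

\begin{lemma}\label{L2}
On the space $\cF_{\tau^2}$ we have
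\begin{equation}\label{K12}
 K_1=4i\sin\theta\,(S-1)^{-1}(S+1),\qquad K_2=qK_1+K_1q .
\end{equation}
\end{lemma}

Put $P(z,q)=\prod_{n=1}^p(q_n-z)$. Put $Q(z,q)=0$ if $p$ is odd, and
$$
 Q(z,q)=\prod_{n=1}^{p/2}(q_{2n}-z)-\prod_{n=1}^{p/2}(q_{2n-1}-z)
 \qquad\text{if $p$ is even.}
$$

\begin{lemma}\label{L3}
i) If $q$ is not constant, then $L(q,\theta)$ is injective.\\
ii) If $\theta<\pi/2$, then $K_1$ is invertible and
\begin{equation}\label{det}
 \frac{\det(K_2-2zK_1)}{\det(2K_1)}=P(z,q)+\frac{Q(z,q)^2}{4\sin^2\theta},
 \qquad z\in\C .
\end{equation}
\end{lemma}

\begin{proof}
i) By \eqref{K12}, every vector in the kernel of $K_1$ is a multiple of
$\{(-1)^n\}$. If $Lw=0$, then $K_1w=K_2w=0$, and so $K_1(qw)=0$. Thus both $w$
and $qw$ are multiples of $\{(-1)^n\}$. Since $q$ is not constant, $w=0$.

ii) Now $\zeta=\tau^2\ne\pm1$, so $S\pm1$ and $K_1$ are invertible on
$\cF_\zeta$. Let $x=q-z$. Then $K_2-2zK_1=xK_1+K_1x$, and \eqref{K12} gives
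\begin{align*}
 (S-1)(xK_1+K_1x)(S-1)
 &=4i\sin\theta\,\big((S-1)x(S+1)+(S+1)x(S-1)\big)\\
 &=8i\sin\theta\,(SxS-x).
\end{align*}
The same identity holds with $x$ replaced by $1$. Hence the left side of
\eqref{det} equals $\det(x-SxS)/\det(1-S^2)$. It is enough to consider $z$ for
which all $x_n\ne0$. Then
$$
 \det(x-SxS)=P\det(1-T),\qquad (Ty)_n=\frac{x_{n+1}}{x_n}\,y_{n+2}.
$$
If $p$ is odd, the matrix of $T$ is a weighted cycle of length $p$, and the
product of its weights is $\zeta^2$. So $\det(1-T)=1-\zeta^2=\det(1-S^2)$.

If $p$ is even, $T$ consists of two cycles. The products of their weights are
$\zeta t$ and $\zeta/t$, where $t=\prod_{n=1}^{p/2}x_{2n}/x_{2n-1}$. Therefore
$$
 \det(1-T)=(1-\zeta t)(1-\zeta/t)=(1-\zeta)^2-\zeta Q^2/P,
$$
while $\det(1-S^2)=(1-\zeta)^2=-4\zeta\sin^2\theta$. In both cases we get
\eqref{det}.
\end{proof}

The next lemma shows that the ratio \eqref{det} can be read off from the cone. For
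a $2p\times p$ matrix $L$ and a set $J$ of $p$ row indices, let $L_J$ be the
corresponding square submatrix.

\begin{lemma}\label{L4}
Let $L,L':\C^p\to\C^{2p}$ be injective linear maps. Suppose that for every $w$
there is $w'$ with $|Lw|=|L'w'|$. Then there is $c>0$ such that
\begin{equation}\label{cb}
 \det(L^*DL)=c^2\det(L'^*DL')
\end{equation}
for every diagonal $2p\times2p$ matrix $D$.
\end{lemma}

\begin{proof}
Call $J$ a basis of $L$ if $\det L_J\ne0$. Every basis $J$ of $L'$ is a basis of
$L$. Indeed, if $Lw$ vanishes on $J$, then so does $L'w'$. Then $w'=0$, so $Lw=0$
and $w=0$.

Let $J$ be a basis of $L'$, let $i\in J$, $j\notin J$, and put
$J_1=(J\setminus\{i\})\cup\{j\}$. Choose $w$ so that $(Lw)_i=1$ and $Lw$ vanishes
on $J\setminus\{i\}$. After multiplying $w'$ by a number of modulus one, $L'w'$
has the same two properties. By Cramer's rule,
\begin{equation}\label{cr}
 \frac{|\det L_{J_1}|}{|\det L_J|}=|(Lw)_j|=|(L'w')_j|
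 =\frac{|\det L'_{J_1}|}{|\det L'_J|}.
\end{equation}
Fix a basis $J_0$ of $L'$ and put $c=|\det L_{J_0}/\det L'_{J_0}|$. By the Steinitz
exchange lemma, any basis of $L$ is joined to $J_0$ by a chain of bases of $L$ in
which neighbours differ by one exchange. By \eqref{cr} and induction, each $J$ in
the chain is a basis of $L'$ and satisfies $|\det L_J|=c|\det L'_J|$. If $J$ is
not a basis of $L$, then both determinants vanish. Now \eqref{cb} follows from the
Cauchy--Binet formula $\det(L^*DL)=\sum_J|\det L_J|^2\prod_{j\in J}D_{jj}$.
\end{proof}

\begin{theorem}\label{T4}
Let $q\in\cP_p$ be in general position and let $u\in\Iso(q)\setminus\Omega(q)$.
Then $\Gamma(q,\theta)\subset\Gamma(u,\theta)$ for at most one
$\theta\in(0,\pi/2)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L1}, $u\in\cP_p$, and the numbers $\lambda_j,\kappa_j$ are the same
for $u$ and $q$. Suppose that the inclusion holds for some $\theta<\pi/2$. The
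maps $L(q,\theta)$ and $L(u,\theta)$ are injective, since $K_1$ is invertible.
Apply Lemma~\ref{L4} with $D=\diag(\kappa_j\lambda_j(\lambda_j-2z))$ and with
$D=\diag(2\kappa_j\lambda_j)$, and divide. By \eqref{det},
$$
 P(z,q)+\frac{Q(z,q)^2}{4\sin^2\theta}=P(z,u)+\frac{Q(z,u)^2}{4\sin^2\theta}.
$$
If this holds for two values of $\theta$, then $P(\cdot,q)=P(\cdot,u)$. So
$u_n=q_{\pi(n)}$ for some permutation $\pi$ of $\Z/p\Z$.

The trace of $H(q)^4$ on $\cF_\tau$ is determined by $\Delta$. Its mean over the
circle $|\tau|=1$ equals
$$
 \sum_{n=1}^p\big(H(q)^4\delta_n,\delta_n\big)_{\ell^2(\Z)}
 =\sum_{n=1}^p\big(q_n^4+8q_n^2+4q_nq_{n+1}+6\big).
$$
Hence $\sum u_nu_{n+1}=\sum q_nq_{n+1}$. Now \eqref{gp} gives $u\in\Omega(q)$, a
contradiction.
\end{proof}

We now relate the cones to gap lengths. Let $N=Mp$ and $\theta_a=\pi a/M$.
Decomposing $v\in\cP_N$ along the eigenspaces of $S^p$, we write
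\begin{equation}\label{dec}
 v=u+w,\qquad u\in\cP_p,\qquad w=\sum_{a=1}^{M-1}w^a,\qquad
 w^a=\overline{w^{M-a}}\in\cF_{e^{2i\theta_a}}.
\end{equation}
Let $E_1(v)\le\dots\le E_{2N}(v)$ be the eigenvalues of $H(v)$ on the space of
$2N$-periodic sequences. They are the zeros of $\Delta_N(\cdot,v)^2-4$.

This space is the orthogonal sum of the spaces $\cF_\tau$ with $\tau^{2M}=1$. Let
$u\in\cP_p$, $1\le a\le M/2$ and $1\le j\le2p$. The number $\lambda_j$, constructed
from $u$ and $\theta_a$, is an eigenvalue of $H(u)$ in exactly two summands. Thus
it has multiplicity two, with eigenvectors $\psi^j$ and $\overline{\psi^j}$. So
$\lambda_j=E_l(u)=E_{l+1}(u)$ for a unique $l=l(a,j)$. By continuity, $l$ does not
depend on $u$. Put
$$
 \gamma_a(v)=\big\{E_{l(a,j)+1}(v)-E_{l(a,j)}(v)\big\}_{j=1}^{2p},
 \qquad v\in\cP_N .
$$

\begin{lemma}\label{L5}
In the notation \eqref{dec}, for $1\le a\le M/2$ we have
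\begin{equation}\label{gap}
 \gamma_a(u+w)=2|L(u,\theta_a)w^a|+O(\|w\|^2)\qquad\text{as}\quad w\to0,
\end{equation}
uniformly for $u$ in bounded subsets of $\cP_p$.
\end{lemma}

\begin{proof}
The vectors $\psi=\psi^j$ and $\bar\psi$ are orthonormal for the scalar product
$\frac1{2M}\sum_{n=1}^{2N}y_n\overline{y'_n}$. Consider the compression of the
multiplication by $w$ to their span. Its diagonal entries vanish, because
$|\psi|^2$ is $p$-periodic and $w$ is orthogonal to $\cP_p$. Since
$\psi^2\in\cF_{e^{2i\theta_a}}$, its off-diagonal entries are
$$
 \frac1{2M}\sum_{n=1}^{2N}w_n\bar\psi_n^2=\sum_{n=1}^pw^a_n\bar\psi_n^2=(Lw^a)_j
$$
and the conjugate number. So its eigenvalues are $\pm|(Lw^a)_j|$. For $u$ in a
bounded set, the distance from $\lambda_j$ to the other eigenvalues of $H(u)$ is
bounded below. By first order perturbation theory for Hermitian matrices, the
double eigenvalue splits into $\lambda_j\pm|(Lw^a)_j|+O(\|w\|^2)$, uniformly
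in $u$.
\end{proof}

\no{\bf Proof of Theorem \ref{T1}.} Let $u^1,\dots,u^r$ be the elements of
$\Iso(q)\setminus\Omega(q)$. By \eqref{fin}, $r+1\le p!$, and the interval
$(0,M/2)$ contains at least $p!$ integers. By Theorem~\ref{T4} we can choose, one
after another, distinct integers $a_1,\dots,a_r\in(0,M/2)$ and vectors
$w^{a_1},\dots,w^{a_r}$ such that
\begin{equation}\label{test}
 |L(q,\theta_{a_m})w^{a_m}|\notin\Gamma(u^m,\theta_{a_m}),\qquad m=1,\dots,r.
\end{equation}
Put $w=\sum_{m=1}^r(w^{a_m}+\overline{w^{a_m}})\in\cP_N$. This agrees with the
notation \eqref{dec}.

Let $s_k\downarrow0$ and $v(k)\in\Iso(q+s_kw)$. By Lemma~\ref{L1}, $v(k)$ belongs
to $\cP_N$ and has the same function $\Delta_N$ as $q+s_kw$. The sequence $v(k)$
is bounded, since $\|v\|\le\|H(v)\|$ for every potential $v$. It suffices to show
that each of its limit points $u$ belongs to $\Omega(q)$. Passing to a subsequence,
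assume that $v(k)\to u$. Then $\Delta_N(\cdot,u)=\Delta_N(\cdot,q)$, so
$\sigma(u)=\sigma(q)$, and $u\in\cP_p$ by Lemma~\ref{L1}. The potential $q$ is not
constant, by \eqref{gp}. Hence $u$ is not constant, by Lemma~\ref{L1} for
period~1.

Write $v(k)=u(k)+w(k)$ as in \eqref{dec}. Then $u(k)\to u$ and $w(k)\to0$. Since
$\gamma_a(v(k))=\gamma_a(q+s_kw)$, Lemma~\ref{L5} gives
\begin{equation}\label{cmp}
 |L(u(k),\theta_a)w^a(k)|=s_k|L(q,\theta_a)w^a|+O(s_k^2+\|w(k)\|^2),
 \quad 1\le a\le\frac M2 .
\end{equation}
By Lemma~\ref{L3}, all the maps $L(u,\theta_a)$ are injective. So the maps
$L(u(k),\theta_a)$ are bounded below, uniformly for large $k$. Then \eqref{cmp}
yields $\|w(k)\|\le C(s_k+\|w(k)\|^2)$, and therefore $\|w(k)\|=O(s_k)$. Along a
subsequence, $w(k)/s_k$ converges to some $\tilde w$. Dividing \eqref{cmp} by
$s_k$ and passing to the limit, we get
$$
 |L(q,\theta_a)w^a|=|L(u,\theta_a)\tilde w^a|\in\Gamma(u,\theta_a),
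 \qquad 1\le a\le M/2.
$$
By \eqref{test}, $u$ differs from $u^1,\dots,u^r$. Thus $u\in\Omega(q)$. \qed

\section{Proof of Theorems \ref{T2} and \ref{T3}}

We measure the failure of rigidity by
$$
 \delta(q)=\sup\{\rho(u,\Omega(q)):\ u\in\Iso(q)\}.
$$
Thus $q$ is rigid iff $\delta(q)=0$. Note that
\begin{equation}\label{om}
 |\rho(u,\Omega(q))-\rho(u,\Omega(q'))|\le3\|q-q'\|.
\end{equation}

\begin{lemma}\label{L6}
The function $\delta$ is upper semicontinuous on $\ell^\infty$.
\end{lemma}

\begin{proof}
Let $\|q^k-q\|\to0$ and $u^k\in\Iso(q^k)$. Then
$\|u^k\|\le\|H(u^k)\|\le\|q^k\|+2$. So every subsequence has a further subsequence
which converges pointwise to some $u$. Along it $H(u^k)\to H(u)$ strongly. Hence
each point of $\sigma(u)$ is a limit of points of $\sigma(u^k)$, see
[RS, Theorem VIII.24]. The set $\sigma(u^k)\subset\sigma(q^k)$ lies within the
distance $\|q^k-q\|$ of $\sigma(q)$. Thus $u\in\Iso(q)$, and by \eqref{om},
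$\rho(u^k,\Omega(q^k))\to\rho(u,\Omega(q))\le\delta(q)$.
\end{proof}

\no{\bf Proof of Theorem \ref{T2}.} i) By Lemma~\ref{L6}, the set
$X_\ve=\{q\in X:\delta(q)<\ve\}$ is open for each $\ve>0$. Any nonempty open set
$O\subset X$ meets $\cP_p$ for some $p=p_j\ge4$, and so contains a potential
$q\in\cP_p$ in general position. Choose $k$ with $M=p_k/p>2\,p!$, and take
$w\in\cP_{p_k}\subset X$ from Theorem~\ref{T1}. By \eqref{t1} and \eqref{om},
$q+sw\in O\cap X_\ve$ for small $s>0$. Hence $X_\ve$ is dense. By Baire's theorem,
the set $\bigcap_mX_{1/m}$ of rigid potentials is a dense $G_\delta$.

ii) Let $q\in\cP_p$, where $p=p_j$, and let $N=p_k\ge8$, where $k>j$. We show that
every neighbourhood $O$ of $q$ in $\cP_N\cong\R^N$ contains a potential which is
not rigid. Assume the contrary. Let $\Phi(v)\in\R^N$ be the vector of the
non-leading coefficients of $\Delta_N(\cdot,v)$. The map $\Phi$ is polynomial. It
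is proper, since $\|v\|\le\|H(v)\|$, and its fibres are finite by \eqref{fin}.

Shifts and reflections act on $\cP_N$ as the dihedral group of order $2N$. The set
$Z$ of points with nontrivial stabilizer is a finite union of subspaces of
dimension at most $N/2+1\le N-3$. By our assumption, the fibre of $\Phi$ through a
point of $O$ is a single orbit. So $\Phi$ is locally injective on $O\setminus Z$.
By invariance of domain, it is a local homeomorphism there.

Take a closed ball $B\subset O$ centred at $q$ with
$\Phi(q)\notin\Phi(\partial B)$, and an open ball $D$ centred at $\Phi(q)$ which
does not meet $\Phi(\partial B)$. Let $G$ be the component of $\Phi^{-1}(D)$
containing $q$. Then $G\subset B$, $S^pG=G$, and $\Phi:G\to D$ is proper. The sets
$\Sigma=\Phi(Z)$ and $\Phi^{-1}(\Sigma)$ are closed semialgebraic sets of
codimension at least 3. Hence $G'=G\setminus\Phi^{-1}(\Sigma)$ is connected and
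$D\setminus\Sigma$ is simply connected. The map $\Phi:G'\to D\setminus\Sigma$ is a
proper local homeomorphism. So it is a covering, and therefore it is injective.
This is impossible, because $S^pv\in G'$, $S^pv\ne v$ and $\Phi(S^pv)=\Phi(v)$ for
all $v\in G'$. \qed

\medskip
\no{\bf Proof of Theorem \ref{T3}.} Let $\dist$ be a metric for weak convergence of
probability measures on $\R^\Z$. For $\nu\in\cM$ put
\begin{gather*}
 I(\nu)=\{t\nu+(1-t)\nu^*:\ 0\le t\le1\},\\
 \eta(\nu)=\sup\{\dist(\mu,I(\nu)):\ \mu\in\cM,\ k_\mu=k_\nu\}.
\end{gather*}
By invariance of $\mu$, the spectral measures of all vectors $\delta_n$ are almost
surely carried by $\supp k_\mu$. Hence
\begin{equation}\label{supp}
 \sigma(u)\subset\supp k_\mu\qquad\text{for $\mu$-almost all }u.
\end{equation}
In particular, if $\nu$ is carried by $[-R,R]^\Z$ and $k_\mu=k_\nu$, then $\mu$ is
carried by $[-R-2,R+2]^\Z$. The invariant measures on a fixed cube form a compact
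set, on which the moments of $k_\mu$ are continuous in $\mu$. Also, $I(\nu)$
depends continuously on $\nu$. It follows, as in Lemma~\ref{L6}, that $\eta$ is
upper semicontinuous on the measures carried by a fixed cube. Since
$\mu_{\alpha,f}$ is continuous in $(\alpha,f)$, the set
$Y_\ve=\{(\alpha,f):\eta(\mu_{\alpha,f})<\ve\}$ is open. We prove that it is dense.

Fix $(\alpha_0,f_0)$ and $h>0$. The elements which generate a dense subgroup are
dense in $\T^d$. Approximating one of them by a rational point, we find $\beta$ of
finite order $p\ge4$, within $h$ of $\alpha_0$, whose multiples are so dense that
$$
 |f_0(x)-f_0(a(x)\beta)|<h.
$$
Here $a(x)\in\Z/p\Z$ is the index of the multiple of $\beta$ nearest to $x$. The
function $a$ is defined and locally constant outside a closed null set, and
$a(x+\beta)=a(x)+1$.

Choose $q\in\cP_p$ in general position with $|q_n-f_0(n\beta)|<h$ for all $n$. Let
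$v=q+sw\in\cP_N$, $N=Mp$, be as in Theorem~\ref{T1}, and let $\nu_v$ be the uniform
measure on the shifts of $v$. By \eqref{supp}, any $\mu$ with $k_\mu=k_{\nu_v}$ is
carried by $\Iso(v)$. By \eqref{t1}, any weak limit of such measures as
$s\downarrow0$ is an invariant measure on $\Omega(q)$, that is, an element of
$I(\nu_q)$. Since $\nu_v\to\nu_q$, we get $\eta(\nu_v)\to0$. Fix $s$ such that
$\eta(\nu_v)<\ve$ and $\|v-q\|<h$. By semicontinuity, it remains to find pairs
$(\alpha_k,f_k)$ with
\begin{equation}\label{appr}
 \alpha_k\to\beta,\qquad \max|f_k-f_0|\le3h,\qquad \mu_{\alpha_k,f_k}\to\nu_v .
\end{equation}

Let $\alpha_k\to\beta$ have irrational first coordinates. Choose nontrivial
characters $\chi_k:\T^d\to\T$ with $\chi_k(\alpha_k)\to1/N$, and put
$b_k(x)=\lfloor N\chi_k(x)\rfloor\in\Z/N\Z$. The relations
$$
 a(x+\alpha_k)=a(x)+1,\qquad b_k(x+\alpha_k)=b_k(x)+1
$$
hold outside a set whose measure tends to zero. Define
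$r_k(x)\in\{0,\dots,p-1\}$ by $r_k\equiv a-b_k\pmod p$, and put
$m_k=b_k+r_k\in\Z/N\Z$. Then $m_k\equiv a\pmod p$, and
$m_k(x+\alpha_k)=m_k(x)+1$ outside the same set. The first property gives
$|v_{m_k(x)}-f_0(x)|<3h$ almost everywhere. By Lusin's theorem there is a
continuous $f_k$ with $\max|f_k-f_0|\le3h$ such that $f_k(x)=v_{m_k(x)}$ outside a
set of measure less than $1/k$. For each fixed $l$, the set of $x$ for which
$$
 f_k(x+n\alpha_k)=v_{m_k(x)+n},\qquad |n|\le l,
$$
has measure tending to 1. So any weak limit of $\mu_{\alpha_k,f_k}$ is an
invariant measure on the shifts of $v$, and thus equals $\nu_v$. This proves
\eqref{appr}.

Statement i) holds on the dense $G_\delta$ set $\bigcap_mY_{1/m}$. Let $u$ be as in
ii), and let $\mu$ be the Haar measure on its hull. This measure is ergodic, so i)
implies that it equals $\mu_{\alpha,f}$ or $\mu^*_{\alpha,f}$. Since
$u\in\supp\mu$, we obtain ii). \qed

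\section{Appendix}

Here we prove Lemmas \ref{L1} and \ref{L2}. The first proof combines two known
tools. One is the pair of trial functions for the two ends of the spectrum, from
[DHKS]. The other is the description of a periodic isospectral torus by the
identity $\Delta(H)=S^p+S^{-p}$, from [DKS].

\medskip
\no{\bf Proof of Lemma \ref{L1}.} The inclusion $\supset$ is clear. Let
$u\in\Iso(q)$ and put $B=\Delta_p(H(u),q)$. Then $-2\le B\le2$. The matrix of $B$
is real and symmetric. Since $\Delta_p$ is monic of degree $p$, we have
$B_{n,n\pm p}=1$, and $B_{nm}=0$ for $|n-m|>p$. For $m\in\Z$ and an integer
$R\ge1$ put
$$
 y^\pm=\sum_{k\in\Z}(\pm1)^kc_k\delta_{m+kp},\qquad c_k=\max(0,1-|k|/R).
$$
The diagonal entries of $B$ cancel in the sum
$$
 ((2-B)y^+,y^+)+((2+B)y^-,y^-)=2\sum_k(c_{k+1}-c_k)^2=\frac4R .
$$
Since $0\le2\mp B\le4$, we get $\|(2\mp B)y^\pm\|_{\ell^2}^2\le16/R$. Letting
$R\to\infty$, we see that the sequences $e^\pm=\sum_k(\pm1)^k\delta_{m+kp}$ satisfy
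$(2\mp B)e^\pm=0$ at every site. At the site $m$ this gives $B_{mm}=0$. At a site
$n$ with $m<n<m+p$ it gives $B_{nm}\pm B_{n,m+p}=0$, so $B_{nm}=0$. As $m$ is
arbitrary,
$$
 \Delta_p(H(u),q)=S^p+S^{-p}.
$$
This operator commutes with $H(u)$ and with $H(0)$, and hence with $u$. Therefore
$u\in\cP_p$. The same argument with $u$ in place of $q$ gives
$\Delta_p(H(u),u)=S^p+S^{-p}$. So the polynomials $\Delta_p(\cdot,q)$ and
$\Delta_p(\cdot,u)$ agree on the infinite set $\sigma(u)$, and they coincide. \qed

\medskip
\no{\bf Proof of Lemma \ref{L2}.} Let $l\mapsto\varphi(n,l)$ be the solution of
$H(q)y=\lambda y$ with $y_n=0$, $y_{n+1}=1$. Then $\varphi(n,l)=-\varphi(l,n)$ and
$\Delta=\varphi(n-1,n+p)-\varphi(n,n+p-1)$. As $\lambda\to\infty$,
\begin{equation}\label{as}
\begin{aligned}
 \varphi(n,l)&=\lambda^{l-n-1}\Big(1-\frac{q_{n+1}+\dots+q_{l-1}}\lambda
 +O(\lambda^{-2})\Big),\qquad l>n,\\
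 \Delta&=\lambda^p\Big(1-\frac{q_1+\dots+q_p}\lambda+O(\lambda^{-2})\Big).
\end{aligned}
\end{equation}
Fix $1\le n\le p$ and put $c=2\cos\theta$. The formula
$$
 y_l=\varphi(l,n+p)+\tau\varphi(n,l),\qquad n\le l\le n+p,
$$
gives $y_{n+p}=\tau y_n$, so it defines a vector $y\in\cF_\tau$. The sequence
$(\lambda-H(q))y$ vanishes at the sites $n<l<n+p$. At the site $n$ it equals
\begin{align*}
 (\lambda-q_n)y_n-y_{n+1}-\bar\tau y_{n+p-1}
 &=\varphi(n-1,n+p)-\tau-\bar\tau-\varphi(n,n+p-1)\\
 &=\Delta-c .
\end{align*}
Thus $y/(\Delta-c)$ is the $n$-th column of $(\lambda-H(q))^{-1}$ on $\cF_\tau$.

Now fix $l$ with $n\le l\le p$, and put $A=\varphi(l,n+p)$, $B=\varphi(n,l)$.
Taking residues of the resolvent, and then replacing $\tau$ by $-\tau$, we get
$$
 \psi^j_l\,\overline{\psi^j_n}=\frac{(A\pm\tau B)(\lambda_j)}{\Delta'(\lambda_j)},
$$
with the upper sign for $j\le p$ and the lower sign for $j>p$. By \eqref{K},
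$$
 (K_m)_{ln}=\sum_{j=1}^{2p}\kappa_j\lambda_j^m
 \big(\psi^j_l\,\overline{\psi^j_n}\big)^2 .
$$
This is the sum of the residues of $\lambda^mF(\lambda)$ in $\C$, where
$$
 F=\frac{(A+\tau B)^2}{\Delta-c}-\frac{(A-\tau B)^2}{\Delta+c}
 =\frac{4\tau AB\Delta+2c(A^2+\tau^2B^2)}{\Delta^2-c^2}.
$$
Hence $(K_m)_{ln}$ is the coefficient of $\lambda^{-m-1}$ in the expansion of $F$
at infinity.

If $l=n$, then $B=0$, and \eqref{as} gives
$$
 F=4\cos\theta\,\big(\lambda^{-2}+2q_n\lambda^{-3}\big)+O(\lambda^{-4}).
$$
If $l>n$, then $A$ and $B$ have degree at most $p-2$, and \eqref{as} gives
$$
 F=\frac{4\tau AB}\Delta+O(\lambda^{-4})
 =4\tau\big(\lambda^{-2}+(q_n+q_l)\lambda^{-3}\big)+O(\lambda^{-4}).
$$
The matrices $K_m$ are Hermitian. Therefore $(K_2)_{ln}=(q_l+q_n)(K_1)_{ln}$ for
all $l,n$, which is the second identity in \eqref{K12}. Moreover, $(K_1)_{ln}$
equals $4\tau$, $4\cos\theta$, $4\bar\tau$ for $l>n$, $l=n$, $l<n$ respectively.
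For $w\in\cF_{\tau^2}$ we have $\bar\tau w_n=\tau w_{n-p}$, and so
$$
 (K_1w)_l=4\cos\theta\,w_l+4\tau(w_{l-1}+\dots+w_{l-p+1}),\qquad l\in\Z .
$$
Consequently
\begin{align*}
 (K_1w)_{l+1}-(K_1w)_l&=4\cos\theta\,(w_{l+1}-w_l)+4\tau w_l-4\bar\tau w_{l+1}\\
 &=4i\sin\theta\,(w_{l+1}+w_l).
\end{align*}
Since $\tau^2\ne1$, the operator $S-1$ is invertible on $\cF_{\tau^2}$, and the
first identity in \eqref{K12} follows. \qed

\bigskip
\no{\bf References}
\medskip

\no [A] Avila, A.: On the spectrum and Lyapunov exponent of limit periodic
Schr\"odinger operators. Comm. Math. Phys. 288 (2009), 907--918.

\no [DG] Damanik, D., Gan, Z.: Spectral properties of limit-periodic Schr\"odinger
operators. Commun. Pure Appl. Anal. 10 (2011), 859--871.

\no [DGL] Damanik, D., Goldstein, M., Lukic, M.: The isospectral torus of
quasi-periodic Schr\"odinger operators via periodic approximations. Invent. Math.
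207 (2017), 895--980.

\no [DHKS] Damanik, D., Hundertmark, D., Killip, R., Simon, B.: Variational
estimates for discrete Schr\"odinger operators with potentials of indefinite sign.
Comm. Math. Phys. 238 (2003), 545--562.

\no [DKS] Damanik, D., Killip, R., Simon, B.: Perturbations of orthogonal
polynomials with periodic recursion coefficients. Ann. of Math. 171 (2010),
1931--2010.

\no [E] Egorova, I.: Spectral analysis of Jacobi limit-periodic matrices
(Russian). Dokl. Akad. Nauk Ukrain. SSR Ser. A (1987), no. 3, 7--9.

\no [F] Friedland, S.: Inverse eigenvalue problems. Linear Algebra Appl. 17 (1977),
15--51.

\no [FL] Fillman, J., Lukic, M.: Spectral homogeneity of limit-periodic
Schr\"odinger operators. J. Spectr. Theory 7 (2017), 387--406.

\no [Ka1] Kappeler, T.: On isospectral periodic potentials on a discrete lattice.
I. Duke Math. J. 57 (1988), 135--150.

\no [Ka2] Kappeler, T.: On isospectral potentials on a discrete lattice. II. Adv.
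in Appl. Math. 9 (1988), 428--438.

\no [KKu1] Korotyaev, E., Kutsenko, A.: Inverse problem for the discrete periodic
Schr\"odinger operator. Zap. Nauchn. Sem. POMI 315 (2004), 96--101.

\no [KKu2] Korotyaev, E., Kutsenko, A.: Inverse problem for the discrete 1D
Schr\"odinger operator with small periodic potentials. arXiv preprint, 2005.

\no [KS] Killip, R., Simon, B.: Sum rules for Jacobi matrices and their
applications to spectral theory. Ann. of Math. 158 (2003), 253--321.

\no [LS] Last, Y., Simon, B.: Eigenfunctions, transfer matrices, and absolutely
continuous spectrum of one-dimensional Schr\"odinger operators. Invent. Math. 135
(1999), 329--367.

\no [PT] Pastur, L., Tkachenko, V.: Spectral theory of a class of one-dimensional
Schr\"odinger operators with limit-periodic potentials (Russian). Trudy Moskov.
Mat. Obshch. 51 (1988), 114--168.

\no [RS] Reed, M., Simon, B.: Methods of Modern Mathematical Physics. I.
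Functional Analysis. Academic Press, New York, 1980.

\no [S] Saburova, N.: On isospectral potentials on periodic discrete graphs.
arXiv:2611.06820.

\no [SY] Sodin, M., Yuditskii, P.: Almost periodic Jacobi matrices with homogeneous
spectrum, infinite-dimensional Jacobi inversion, and Hardy spaces of
character-automorphic functions. J. Geom. Anal. 7 (1997), 387--435.

\no [Te] Teschl, G.: Jacobi Operators and Completely Integrable Nonlinear
Lattices. Amer. Math. Soc., Providence, RI, 2000.

\no [V] VandenBoom, T.: Reflectionless discrete Schr\"odinger operators are
spectrally atypical. Comm. Math. Phys. 359 (2018), 499--514.

\no [vM] van Mouche, P.: Spectral asymptotics of periodic discrete Schr\"odinger
operators. I. Asymptotic Anal. 11 (1995), 263--287.

\end{document}
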